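\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Non-synchronising diagonal groups without a factorisation exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Giudici, Lansdown and Royle asked for which $q\equiv1\pmod 4$ the diagonal action of $\PSL(2,q)\times\PSL(2,q)$ is synchronising. We show that it is non-synchronising for $q=41$, $89$ and $149$, although for these $q$ the group $\PSL(2,q)$ is not a product of two proper subgroups. We also describe the obstructions to synchronisation for every $q\equiv1\pmod4$ other than $9$: each of them yields a translation plane of order $q^2$ of a specific kind, and each such plane yields an obstruction.
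\end{abstract}

\maketitle

\section{Introduction}

A permutation group $G$ on a finite set $\Omega$ is \emph{synchronising} if, for every map $f\colon\Omega\to\Omega$ that is not a permutation, the semigroup $\langle G,f\rangle$ contains a constant map. Such a group is primitive of affine, almost simple or diagonal type; see the surveys \cite{ACS,Cameron}. Bray, Cai, Cameron, Spiga and Zhang \cite{Bray} proved that in the diagonal case the socle must be $T\times T$ with $T$ simple, and that such a group is synchronising precisely when it is \emph{separating}. The stronger property of being spreading never holds for a diagonal group \cite{BFG}. What remains is to decide which simple groups $T$ give a synchronising group.

The basic obstruction, found by Neumann \cite{Neumann}, is an exact factorisation of $T$ into two proper subgroups. By a theorem of It\^o \cite{Ito}, $\PSL(2,q)$ has one when $q\not\equiv1\pmod4$ and when $q\in\{5,29\}$. Bamberg, Giudici, Lansdown and Royle \cite{BGLR} showed that $\PSL(2,q)\times\PSL(2,q)$ is also non-synchronising for $q=9$, and, with the help of a computer, that it is synchronising for $q=13$ and $q=17$. They asked what happens for the remaining $q\equiv1\pmod 4$.

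Among the prime powers $q\equiv 1\pmod4$, the values $5$, $9$ and $29$ are exactly those for which $\PSL(2,q)$ is a product of two proper subgroups \cite{Ito}. It is therefore natural to guess that every other value gives a synchronising group. This guess is wrong.

\begin{theorem}\label{main1}
For $q\in\{41,89,149\}$, every primitive group of diagonal type with socle $\PSL(2,q)\times\PSL(2,q)$ is non-synchronising.
\end{theorem}

As far as we know, these are the first non-synchronising diagonal groups with socle $T\times T$ for which $T$ has no factorisation into proper subgroups, exact or otherwise. The example for $q=149$ is the vertex set of the regular $120$-cell, reduced modulo $149$.

Our second theorem shows that every obstruction has the same form as these examples. Let $q$ be odd and put $H=\F_q^*/\{\pm1\}$. Given $A\subseteq\PSL(2,q)$ and $Y\subseteq H$, call $(A,Y)$ a \emph{spread pair} if, for all nonzero $e,f\in\F_q^2$, there is exactly one $(x,\lambda)\in A\times Y$ with $\lambda xe=\pm f$. In that case the matrices $\pm\lambda x$ and the zero matrix form a spread set, so they define a translation plane of order $q^2$.

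\begin{theorem}\label{main2}
Let $q\equiv1\pmod4$ with $q\ne9$, let $T=\PSL(2,q)$, and let $G$ be a primitive group of diagonal type with socle $T\times T$.
\begin{enumerate}
\item[(i)] $G$ is non-synchronising if and only if there is a spread pair over $\F_q$.
\item[(ii)] Suppose that a nontrivial $G$-invariant graph has a clique and a coclique whose sizes have product $|T|$. Then the sizes are $k(q+1)$ and $q(q-1)/2k$, in some order, where $k$ is an even divisor of $(q-1)/2$. The set of size $k(q+1)$ is the first member of a spread pair.
\end{enumerate}
\end{theorem}

The number of invariant graphs is exponential in $q$, and Theorem \ref{main2} can reduce the question to a single one of them.

\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{main2}, and suppose that $(q-1)/2$ is squarefree. Then $G$ is non-synchronising if and only if, for some even divisor $k$ of $(q-1)/2$, the group $T$ contains a sharply transitive set in its action on the cosets of the subgroup of index $k$ in a Borel subgroup. If $(q-1)/4$ is an odd prime, then only $k=2$ can occur.
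\end{corollary}

The two extreme values of $k$ have been studied before. The case $k=1$ concerns sharply transitive sets on the projective line, which are cosets of subgroups by Bonisoli and Korchm\'aros \cite{BK}. The case $k=(q-1)/2$ concerns sharply transitive subsets of $\SL(2,q)$. These do not exist for $q\ge13$, by De Beule and G\'acs \cite{DG} for odd non-prime $q$ and by Bamberg and Mattheus \cite{BM} for prime $q$. Our examples lie between the extremes, with $k=4$, $4$ and $2$.

Our proof that $k$ is even is in the spirit of the parity arguments of M\"uller and Nagy \cite{MN}. Reduction of short lattice vectors modulo a prime was used by Conway, Kleidman and Wilson \cite{CKW} to construct ovoids, and by Dempwolff and Guthmann \cite{DeG} to construct translation planes. We have not compared our three planes with those in the literature, and we make no claim that the planes themselves are new. No proof below depends on a computer.

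We do not obtain a complete list of the exceptional $q$, and in particular we do not settle $q=25$. What is left of the question in \cite{BGLR} is the following.

\begin{problem}
For which $q\equiv1\pmod 4$ is there a spread pair over $\F_q$? Are there only finitely many such $q$?
\end{problem}

\section{Background}

Throughout, $q\equiv1\pmod4$, $T=\PSL(2,q)$, $n=(q-1)/2$ and $m=(q+1)/2$. The group $H$ is cyclic of even order $n$. Let $\eps$ be its character of order $2$, and let $H_0=\ker\eps$.

\subsection{Diagonal actions and separation}

A primitive group $G$ of diagonal type with socle $T\times T$ acts on $T$. It contains the left and right multiplications, and it lies in the group generated by these, $\Aut(T)$ and inversion. By \cite{Bray}, $G$ is non-synchronising if and only if it is non-separating. This means that some nontrivial $G$-invariant graph has a clique and a coclique whose sizes have product $|T|$. The $(T\times T)$-invariant graphs are the Cayley graphs whose connection sets are unions of conjugacy classes.

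Say that $S\subseteq T$ \emph{uses} a nonidentity conjugacy class if $S^{-1}S$ meets it. A clique and coclique as above form a \emph{witness}: a pair $(A,B)$ with $|A|,|B|>1$ and $|A||B|=|T|$, such that no class is used by both $A$ and $B$.

For a class function $\chi$, put
\[
\chi[S]=\frac1{|S|}\sum_{x,x'\in S}\chi(x^{-1}x').
\]
If $\chi$ is afforded by a unitary representation $\rho$, then $|S|\,\chi[S]$ is the squared Frobenius norm of $\rho(S)=\sum_{x\in S}\rho(x)$, so $\chi[S]\ge0$. We say that $S$ \emph{kills} $\chi$ if $\chi[S]=0$. Then $\rho(S)=0$, and so $\sum_{x'\in S}\chi(x^{-1}x')=0$ for every $x\in T$. The next lemma is Delsarte's design-orthogonality \cite{Delsarte}.

\begin{lemma}\label{orth}
If $(A,B)$ is a witness, then each nontrivial irreducible character of $T$ is killed by $A$ or by $B$.
\end{lemma}

\begin{proof}
By column orthogonality, $\sum_\chi\chi[A]\chi[B]=|T|$, where $\chi$ runs over the irreducible characters. The trivial character contributes $|A||B|=|T|$, and the other terms are non-negative.
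\end{proof}

\subsection{Characters of $\PSL(2,q)$}

There are two classes of nontrivial unipotent elements. Any other nonidentity element is either \emph{split}, with eigenvalues $\lambda^{\pm1}\in H\setminus\{1\}$, or \emph{nonsplit}, and conjugate to an element $c\ne1$ of a fixed cyclic group $C$ of order $m$. The class of a split element is determined by its eigenvalues. Table \ref{chars} is standard \cite[\S38]{Dornhoff}. In it, $\alpha$ is any character of $H$ and $\theta$ is any nontrivial character of $C$.

\begin{table}[ht]
\begin{tabular}{ccccc}
\toprule
&$1$&unipotent&split&nonsplit\\
\midrule
$\St$&$q$&$0$&$1$&$-1$\\
$\pi_\alpha$&$q+1$&$1$&$\alpha(\lambda)+\alpha(\lambda)^{-1}$&$0$\\
$\chi_\theta$&$q-1$&$-1$&$0$&$-\theta(c)-\theta(c)^{-1}$\\
$\xi_1,\xi_2$&$m$&$(1\pm\sqrt q)/2$&$\eps(\lambda)$&$0$\\
\bottomrule
\end{tabular}
\medskip
\caption{Characters of $\PSL(2,q)$ for $q\equiv1\pmod4$.}\label{chars}
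\end{table}

These characters are irreducible, except for $\pi_1=1+\St$ and $\pi_\eps=\xi_1+\xi_2$. The function $\xi_1-\xi_2$ equals $\sqrt q$ on one unipotent class, $-\sqrt q$ on the other, and zero elsewhere. If $q$ is not a square, then $\xi_1$ and $\xi_2$ are Galois conjugate.

\subsection{Cells}

Choose a vector $\tilde v$ spanning each point $v$ of the projective line. If $x\in T$ and $xv=w$, define the \emph{multiplier} $\lambda_x(v)\in H$ by $x\tilde v=\pm\lambda_x(v)\tilde w$. The \emph{cells} of $S\subseteq T$ are the elements
\[
S_{w,v}=\sum_{x\in S,\ xv=w}\lambda_x(v)
\]
of the group ring $\Z H$. We write $|Z|$ for the sum of the coefficients of $Z\in \Z H$, and we identify a subset of $H$ with the sum of its elements. Thus $(A,Y)$ is a spread pair exactly when $A_{w,v}Y=H$ for all $v,w$.

The map $x\mapsto M_\alpha(x)$, where $M_\alpha(x)$ is the monomial matrix with entries $\alpha(\lambda_x(v))$ in the positions $(xv,v)$, is a representation affording $\pi_\alpha$. The $(w,v)$ entry of $M_\alpha(S)$ is $\alpha(S_{w,v})$.

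Suppose that $x\ne x'$ and $xv=x'v$. Then $x^{-1}x'$ fixes $v$ with eigenvalue $\lambda_{x'}(v)/\lambda_x(v)$. It is unipotent if the two multipliers agree, and split otherwise. For $x\in S$, let $u(x)$, $s(x)$ and $t(x)$ be the numbers of $x'\in S\setminus\{x\}$ for which $x^{-1}x'$ is unipotent, split and nonsplit, respectively. Let $\mu(x,v)$ be the coefficient of $\lambda_x(v)$ in $S_{xv,v}$. A unipotent element fixes one point and a split element fixes two, so
\begin{equation}\label{counts}
\sum_v\mu(x,v)=q+1+u(x),\qquad \sum_v\bigl(|S_{xv,v}|-\mu(x,v)\bigr)=2s(x).
\end{equation}
Taking the trace of $M_\eps(x)^{-1}M_\eps(S)$ gives
\begin{equation}\label{row}
\sum_{x'\in S}\pi_\eps(x^{-1}x')=\sum_v\eps(\lambda_x(v))\,\eps(S_{xv,v}).
\end{equation}

\section{Analysis}

Let $q\ne9$ and let $(A,B)$ be a witness. By Lemma \ref{orth}, we may assume that $A$ kills $\St$. Then $M_1(A)$ is a multiple of the all-ones matrix. So all cells of $A$ have the same size $k$, and
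\[
|A|=k(q+1),\qquad |B|=qn/k.
\]
Let $a$ and $b$ be the averages of $u(x)$ over $A$ and over $B$. Our aim is to show that $a=0$, and that the cells of $A$ have a common complement in $H$. We begin with two inequalities.

\begin{lemma}\label{upper}
We have $a\le q-1+2k$, with equality if $A$ kills every $\chi_\theta$.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be the averages of $s(x)$ and $t(x)$ over $A$. From $\St[A]=q+s-t=0$ and $|A|=1+a+s+t$ we get $2t=|A|+q-1-a$. Hence
\[
0\le\sum_{\theta\ne1}\chi_\theta[A]=(m-1)(q-1-a)+2t=m(q-1+2k-a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
Suppose that every nonzero cell of $B$ is a multiple of a set of size $y$. Then $\chi_\theta[B]\ge y(q+1+b)-2|B|$ for every $\theta\ne1$.
\end{lemma}

\begin{proof}
Let $s$ and $t$ now be the averages over $B$. By \eqref{counts}, $2s=(y-1)(q+1+b)$. Since $t=|B|-1-b-s$, we have
\[
\chi_\theta[B]\ge q-1-b-2t=q+1+b+2s-2|B|=y(q+1+b)-2|B|.\qedhere
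\]
\end{proof}

The next lemma transfers the problem from $T$ to the cyclic group $H$.

\begin{lemma}\label{cells}
Let $Z$ be a cell of $A$ and $Y$ a nonzero cell of $B$. Then multiplication $\supp Z\times\supp Y\to H$ is injective, and the coefficients of $ZY$ are constant on each coset of $H_0$.
\end{lemma}

\begin{proof}
If multiplication were not injective, then some $\lambda\ne1$ would be a quotient of two elements of $\supp Z$ and also of two elements of $\supp Y$. Both $A$ and $B$ would then use the split class with eigenvalues $\lambda^{\pm1}$. If $\alpha^2\ne1$, then $\pi_\alpha$ is irreducible, so $M_\alpha(A)=0$ or $M_\alpha(B)=0$. Thus $\alpha(ZY)=0$ for all $\alpha\notin\{1,\eps\}$, which gives the second assertion.
\end{proof}

The character $\eps$ needs separate treatment, because $\pi_\eps$ is reducible. The example for $q=9$ in \cite{BGLR} exploits this.

\begin{proposition}\label{quadratic}
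For every cell $Z$ of $A$ and every cell $Y$ of $B$, we have $\eps(Z)\eps(Y)=0$.
\end{proposition}

\begin{proof}
Suppose that $\eps(Z_1)\eps(Y_1)\ne0$ for some cells $Z_1$ of $A$ and $Y_1$ of $B$. Then neither $A$ nor $B$ kills $\pi_\eps$. So, after relabelling, $A$ kills $\xi_2$ but not $\xi_1$, and $B$ kills $\xi_1$ but not $\xi_2$. In particular, $\xi_1$ and $\xi_2$ are not Galois conjugate. Hence $q=r^2$, where $r\ge5$ is odd.

Since $(\xi_1-\xi_2)[A]>0>(\xi_1-\xi_2)[B]$, the set $A$ uses the unipotent class on which $\xi_1-\xi_2$ is positive, and $B$ uses the other. So each uses exactly one unipotent class, and $a>0$. For $S\in\{A,B\}$ and $x\in S$, equation \eqref{row} now reads
\begin{equation}\label{key}
r\,u(x)=\sum_v\eps(\lambda_x(v))\,\eps(S_{xv,v}).
\end{equation}

Call a nonzero cell \emph{pure} if its support lies in one coset of $H_0$, and \emph{mixed} otherwise. Lemma \ref{cells} has the following consequences for nonzero cells $Z$ of $A$ and $Y$ of $B$.
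\begin{enumerate}
\item[(a)] The coefficients of $Z$ are constant on the part of $\supp Z$ in each coset of $H_0$, and likewise for $Y$. We denote these constants by $\mu_\pm$ and $\nu_\pm$.
\item[(b)] The product $|\supp Z||\supp Y|$ is $n/2$ if both cells are pure, and $n$ otherwise.
\item[(c)] If $Y$ is pure, then each nonempty part of $\supp Z$ has size $n/(2|\supp Y|)$. The same holds with $Z$ and $Y$ interchanged.
\item[(d)] If both are mixed, then $\mu_+\nu_+=\mu_-\nu_-$ and $\mu_+\nu_-=\mu_-\nu_+$. So $\mu_+=\mu_-$ and $\nu_+=\nu_-$, and $\eps(Z)\eps(Y)=0$.
\end{enumerate}

We claim that $A$ and $B$ cannot both have a mixed cell. Suppose that $Z_2$ and $Y_2$ are mixed cells of $A$ and $B$. By (d), one of $Z_1$ and $Y_1$ is pure. Since (a)--(d) are symmetric, we may suppose that it is $Y_1$. If $Z_1$ is mixed, then (c) for $(Z_1,Y_1)$ and (d) for $(Z_1,Y_2)$ give $\eps(Z_1)=0$, a contradiction. If $Z_1$ is pure, then (b) gives $|\supp Y_2|=2|\supp Y_1|$ when applied with $Z_1$, and $|\supp Y_2|=|\supp Y_1|$ when applied with $Z_2$. This proves the claim.

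\medskip\noindent\textbf{Case 1: every cell of $A$ is pure.}
By (a) and (b), each cell of $A$ is $\mu$ times a set, where $\mu$ divides $k$ and does not depend on the cell. So $u(x)=(\mu-1)(q+1)$ for all $x\in A$, and \eqref{key} gives $k=r(\mu-1)$. Hence $\mu>1$ and $\mu$ divides $r$, so $\mu\ge3$. Lemma \ref{upper} becomes $(\mu-1)(r-1)^2\le r^2-1$. This forces $r\le3$, a contradiction.

\medskip\noindent\textbf{Case 2: every nonzero cell of $B$ is pure.}
By (a) and (b), each nonzero cell of $B$ is a multiple of a set whose size $y$ does not depend on the cell. Put $z=n/2y$. By (c), $z$ is an integer, and each cell of $A$ has the form $\mu_+Z_++\mu_-Z_-$. Here $\mu_\pm\ge0$, and $Z_\pm$ are sets of size $z$ in the two cosets of $H_0$. Put $\kappa=\mu_++\mu_-=k/z$, so that $|B|=2qy/\kappa$. Sorting the elements of $B$ by the image of a fixed point shows that $y$ divides $|B|$. Hence $\kappa$ divides $2q$.

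For $x\in B$, equations \eqref{counts} and \eqref{key} give $ru(x)=y(q+1+u(x))$. So $d:=r-y$ is positive and divides $y(q+1)$. As $y$ divides $r^2-1$, it is coprime to $d$. Therefore
\begin{equation}\label{div}
d\mid y^2+1\qquad\text{and}\qquad y\mid d^2-1.
\end{equation}
For $x\in A$, the term indexed by $v$ in \eqref{key} is $z(2\mu(x,v)-\kappa)$. Using \eqref{counts} and averaging over $A$, we obtain
\begin{equation}\label{star}
(2z-r)a=z(\kappa-2)(q+1).
\end{equation}
Averaging the first equation of \eqref{counts} also gives
\begin{equation}\label{occupancy}
q+1+a=\frac1{|A|}\sum_{\text{cells}}z(\mu_+^2+\mu_-^2)\ge\frac{\lceil\kappa^2/2\rceil}{\kappa}(q+1).
\end{equation}
Since $a>0$, we have $\kappa\ne1$. Since $r$ is odd, \eqref{star} shows that $\kappa\ne2$. So $\kappa\ge3$ and $2z>r$, whence $y<r/2$ and $d>y$. Also $\kappa\ne4$, as $\kappa$ divides $2q$.

Suppose that $\kappa\ge5$. By \eqref{occupancy} and Lemma \ref{upper},
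\[
(\kappa/2-1)(q+1)\le a\le(q-1)(1+\kappa/2y),
\]
and so $(\kappa-4)y<\kappa$. In particular, $y\le4$. We use \eqref{div} and $d>y$ to list the possibilities.
\begin{itemize}
\item If $y=1$, then $r=3$, which is excluded.
\item If $y=2$, then $r=7$ and $\kappa\le7$, so $\kappa=7$ and $z=6$. Now \eqref{star} gives $a=300$, whereas $q-1+2k=132$.
\item If $y\in\{3,4\}$, then $\kappa=5$, so $r$ is a power of $5$. But $r=y+d\in\{8,13,21\}$.
\end{itemize}

Hence $\kappa=3$, so $r$ is a power of $3$ and $q\ge81$. By \eqref{occupancy}, $a\ge\frac23(q+1)$, and then \eqref{star} gives $z\le2r$. Thus $d/y\le7+8/(q-1)\le7.1$. By \eqref{div}, the number
\[
c=\frac{d^2-y^2-1}{yd}
\]
is an integer, and $0\le c<d/y-y/d<7$. Since $d\equiv-y\not\equiv0\pmod3$, we have $c\equiv1\pmod3$. So $c\in\{1,4\}$. Substituting $d=r-y$ gives
\[
5r^2+4=(2y-3r)^2\ \text{ if }c=1,\qquad 5r^2+4=(4y-3r)^2\ \text{ if }c=4.
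\]
In both cases $5r^2=(j-2)(j+2)$ for some odd $j>0$. The two factors are coprime and $r$ is a prime power, so one of them divides $5$. Hence $j\le7$ and $r\le3$, a contradiction.
\end{proof}

\begin{proposition}\label{pair}
There is a set $Y_0\subseteq H$ such that $(A,Y_0)$ is a spread pair. In particular, $k$ divides $n$ and $A$ uses no unipotent class.
\end{proposition}

\begin{proof}
Let $Z$ be a cell of $A$ and $Y$ a nonzero cell of $B$. By Lemma \ref{cells} and Proposition \ref{quadratic}, all coefficients of $ZY$ are equal, and each is the product of one coefficient of $Z$ and one of $Y$. So $Z=\mu Z_0$ and $Y=\nu Y_0$, where $Z_0$ and $Y_0$ are sets with $Z_0Y_0=H$. Varying $Z$ and $Y$ separately shows that $y:=|Y_0|$ and $\mu=ky/n$ do not depend on the cells. It suffices to prove that $\mu=1$.

We have $|B|=qy/\mu$ and $y$ divides $|B|$, so $\mu$ divides $q$. Suppose that $\mu>1$, so that $\mu\ge3$. By Lemma \ref{lower},
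\[
\chi_\theta[B]\ge y(q+1-2q/\mu)>0
\]
for every $\theta\ne1$. So $A$ kills every $\chi_\theta$, and equality holds in Lemma \ref{upper}. Since $a=(\mu-1)(q+1)$, this says that
\[
y\bigl((\mu-2)(q+1)+2\bigr)=\mu(q-1).
\]
If $y=1$, then $\mu=q$ and $|B|=1$. If $y\ge2$, then $y(\mu-2)<\mu$, so $\mu=3$ and $y=2$, and the equation gives $q=9$. Both are excluded.
\end{proof}

\begin{proposition}\label{even}
The integer $k$ is even.
\end{proposition}

\begin{proof}
Let $W$ be the matrix with zero diagonal and with $W_{v,v'}=\eps(\det(\tilde v,\tilde v'))$ for $v\ne v'$. It is symmetric and commutes with every $M_\eps(g)$. As $\tr W=0$, it acts by opposite scalars on the two constituents of $\pi_\eps$. So $g\mapsto\tr(WM_\eps(g))$ is a multiple of $\xi_1-\xi_2$. Put $M=M_\eps(A)$. Since $A$ uses no unipotent class,
\begin{equation}\label{trace}
\tr(MWM^{\top})=\sum_{x,x'\in A}\tr\bigl(WM_\eps(x^{-1}x')\bigr)=0.
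\end{equation}

Suppose that $k$ is odd, so that every entry of $M$ is odd. For a row vector $e$ with odd entries, let $N(e)$ be the number of its entries that are congruent to $3$ modulo $4$. Adding $\pm2$ to the $v$-th entry changes the parity of $N(e)$. It changes $eWe^\top$ by $\pm4(We^\top)_v$, and $(We^\top)_v$ is a sum of $q$ odd numbers. Hence
\[
eWe^\top\equiv c_0+4N(e)\pmod8,
\]
where $c_0$ is the sum of the entries of $W$. Now $c_0$ is twice a sum of $q(q+1)/2$ signs, so $c_0\equiv2\pmod4$ and $(q+1)c_0\equiv4\pmod 8$. Summing over the rows of $M$ and using \eqref{trace}, we find that $M$ has an odd number of entries congruent to $3$ modulo $4$.

On the other hand, $M_{w,v}=k-2j_{w,v}$, where $j_{w,v}$ is the number of $x\in A$ with $M_\eps(x)_{w,v}=-1$. The number of cells is even, so the number of entries congruent to $3$ modulo $4$ has the parity of $\sum j_{w,v}$. The parity of the number of negative entries of $M_\eps(x)$ defines a homomorphism $T\to C_2$, which is trivial because $T$ is simple. So $\sum j_{w,v}$ is even, a contradiction.
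\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The clique and coclique in (ii) form a witness. So (ii), and the forward implication in (i), follow from Propositions \ref{pair} and \ref{even}.

Conversely, let $(A,Y)$ be a spread pair, so that $|A||Y|=(q^2-1)/2$. Each $\sigma\in\Aut(\F_q)$ acts on $H$ as a power map, so $\alpha(Y^\sigma)$ is a Galois conjugate of $\alpha(Y)$ for every $\alpha$. Hence $ZY=H$ implies $ZY^\sigma=H$, and $(A,Y^\sigma)$ is also a spread pair.

Let $\Gamma$ be the Cayley graph on $T$ whose connection set consists of the nonidentity elements with an eigenvalue in $\bigcup_\sigma(YY^{-1})^\sigma$. This set is invariant under $\Aut(T)$ and inversion, so $\Gamma$ is $G$-invariant. The upper triangular elements whose first diagonal entry lies in $Y$ form a clique of size $q|Y|$. Suppose that $x,x'\in A$ and that $x^{-1}x'$ has an eigenvector $e$ with eigenvalue $\lambda/\lambda'$, where $\lambda,\lambda'\in Y^\sigma$. Then $\lambda'x'e=\pm\lambda xe$, so $x=x'$. Thus $A$ is a coclique. As $|A|\cdot q|Y|=|T|$, the group $G$ is non-separating, and hence non-synchronising.
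\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $Y$ is the subgroup of index $k$ in $H$, then $(A,Y)$ is a spread pair precisely when $A$ is sharply transitive in the stated action. So such a set makes $G$ non-synchronising.

Conversely, suppose that $G$ is non-synchronising, and let $(A,Y)$ be the spread pair given by Theorem \ref{main2}(ii). Then $|Y|=n/k$ is coprime to $k$. We use the following replacement theorem \cite[Chapter 3]{SS}: if $ZY$ is a factorisation of a finite abelian group into subsets, and $k$ is coprime to $|Y|$, then $Z\{\lambda^k:\lambda\in Y\}$ is also a factorisation. Here $\{\lambda^k:\lambda\in Y\}$ is a subset of size $n/k$ of the subgroup of index $k$, so it equals that subgroup.

Finally, if $(q-1)/4$ is an odd prime, then $k\in\{2,n\}$ and $q\ge13$. The value $k=n$ would give a sharply transitive subset of $\SL(2,q)$, contrary to \cite{BM,DG}.
\end{proof}

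For $q=13$, the corollary leaves only the graph $\Gamma_{3,13}$ of \cite{BGLR}.

\section{Non-synchronising examples}

We construct spread pairs from real quaternions, with the usual inner product $\langle x,x'\rangle=\operatorname{Re}(\bar xx')$. Let $R$ be a subring of $\mathbb R$ containing $\frac12$, and fix a ring homomorphism $R\to\F_q$. Choose $\iota\in\F_q$ with $\iota^2=-1$. The map
\[
x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k\longmapsto
\begin{pmatrix}x_0+\iota x_1&x_2+\iota x_3\\-x_2+\iota x_3&x_0-\iota x_1\end{pmatrix}
\]
is a homomorphism from the quaternions of norm $1$ with coordinates in $R$ to $\SL(2,q)$. The trace of the image of $x^{-1}x'$ is the image of $2\langle x,x'\rangle$.

\begin{lemma}\label{reduce}
Let $K$ be a subgroup of index $k$ in $\F_q^*$ with $-1\in K$, and put $F=\{\lambda+\lambda^{-1}:\lambda\in K\}$. Let $X=-X$ be a set of $2k(q+1)$ quaternions of norm $1$ with coordinates in $R$. Suppose that the image of $2\langle x,x'\rangle$ lies outside $F$ whenever $x,x'\in X$ and $x\ne\pm x'$. Then the image $A$ of $X$ in $T$ forms a spread pair with $K/\{\pm1\}$.
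\end{lemma}

\begin{proof}
Since $\pm2\in F$, we have $|A|=k(q+1)$. If $x,x'\in A$ are distinct, then $x^{-1}x'$ has no eigenvalue in $K$. So, for each nonzero vector $e$, the pairs $\pm\lambda xe$ with $x\in A$ and $\lambda\in K/\{\pm1\}$ are distinct. There are $(q^2-1)/2$ of them, so they cover all nonzero vectors.
\end{proof}

\begin{proposition}\label{p41}
There is a spread pair over $\F_{41}$.
\end{proposition}

\begin{proof}
Let $\Lambda=\Z^4\cup(\Z+\frac12)^4$, and let $\Lambda'$ be the lattice of integer vectors with even coordinate sum. Put
\[
X=\bigl\{\tfrac12(\sqrt2\,e+f):e\in\Lambda,\ f\in\Lambda',\ \langle e,f\rangle=0,\ 2\langle e,e\rangle+\langle f,f\rangle=4\bigr\}.
\]
The elements of $X$ have norm $1$. There are $24$ with $f=0$ and $24$ with $e=0$. For the rest, $e$ is one of the $24$ vectors of norm $1$ in $\Lambda$, and $f$ is one of the $12$ vectors of norm $2$ in $\Lambda'$ orthogonal to $e$. So $|X|=336=2\cdot4\cdot42$.

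For $x,x'\in X$, we have
\[
4\langle x,x'\rangle=2\langle e,e'\rangle+\langle f,f'\rangle+\sqrt2\bigl(\langle e,f'\rangle+\langle e',f\rangle\bigr)=c+d\sqrt2
\]
with $c,d\in\Z$. The substitution $\sqrt2\mapsto-\sqrt2$ permutes $X$. So if $x\ne\pm x'$, the Cauchy--Schwarz inequality gives $|c|+|d|\sqrt2<4$. Under $\sqrt2\mapsto17$, the number $4\langle x,x'\rangle$ therefore maps into
\[
\pm\{0,1,2,3,\ 6,7,8,\ 15,16,17,18,19\}\subset\F_{41}.
\]
Take $k=4$, so that $K=\pm\{1,10,18,16,37\}$. Then $F=\pm\{2,6,7\}$ and $2F=\pm\{4,12,14\}$. This is disjoint from the displayed set, so Lemma \ref{reduce} applies.
\end{proof}

For the other two primes we use the icosians \cite[Chapter 8]{CS}. Let $\varphi=(1+\sqrt5)/2$, and let $I$ be the binary icosahedral group, the vertex set of the $600$-cell. It consists of $120$ quaternions of norm $1$ with coordinates in $\frac12\Z[\varphi]$. It contains the group of $24$ Hurwitz units as a maximal subgroup. Put
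\[
D=I(1+\mathbf i)I.
\]
The quaternion $1+\mathbf i$ normalises the Hurwitz units. It does not normalise $I$, because it induces a rotation of order $4$. So $|D|=120^2/24=600$. The elements of $D$ have norm $2$ and are the vertices of a $120$-cell.

Both $I$ and $D$ lie in the ring spanned by $I$ over $\Z[\varphi]$, so $2\langle x,x'\rangle\in\Z[\varphi]$ for all $x,x'\in I\cup D$. Applying $\sqrt5\mapsto-\sqrt5$ to the coordinates preserves the norms $1$ and $2$. Hence the Cauchy--Schwarz inequality bounds both conjugates of $2\langle x,x'\rangle$.

The elements of $\Z[\varphi]$ whose two conjugates are less than $4$ in absolute value form the set
\[
E=\pm\{0,1,2,3,\ \ \varphi-3,\dots,\varphi+2,\ \ 2\varphi-2,2\varphi-1,2\varphi,\ \ 3\varphi-2,3\varphi-1\}.
\]
Those whose two conjugates are at most $2\sqrt2$ in absolute value form the set
\[
E'=\pm\{0,1,2,\ \ \varphi-2,\dots,\varphi+1,\ \ 2\varphi-1\}.
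\]
So, for $x\ne\pm x'$, we have
\begin{equation}\label{inner}
\begin{aligned}
4\langle x,x'\rangle&\in E&&\text{if }x,x'\in I,\\
2\langle x,x'\rangle&\in E&&\text{if }x,x'\in D,\\
2\langle x,x'\rangle&\in E'&&\text{if }x\in I\text{ and }x'\in D.
\end{aligned}
\end{equation}

\begin{proposition}\label{p89}
There is a spread pair over $\F_{89}$.
\end{proposition}

\begin{proof}
Take $X=I\cup\frac1{\sqrt2}D$, so that $|X|=720=2\cdot4\cdot90$. Map $\varphi\mapsto10$ and $\sqrt2\mapsto25$. Take $k=4$. As $2$ has order $11$ modulo $89$, we have $K=\langle-1,2\rangle$ and $F=\pm\{2,3,7,18,34,42\}$.

Let $\tau=2\langle x,x'\rangle$, where $x,x'\in X$ and $x\ne\pm x'$. By \eqref{inner}, either $2\tau\in E$ or $\sqrt2\,\tau\in E'$. Modulo $89$ we have
\begin{align*}
E&\mapsto\pm\{0,1,2,3,\ 7,\dots,12,\ 18,19,20,\ 28,29\},& 2F&=\pm\{4,5,6,14,21,36\},\\
E'&\mapsto\pm\{0,1,2,\ 8,9,10,11,\ 19\},& 25F&=\pm\{3,5,14,18,39,40\}.
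\end{align*}
The two sets in each row are disjoint, so Lemma \ref{reduce} applies.
\end{proof}

\begin{proposition}\label{p149}
There is a spread pair over $\F_{149}$.
\end{proposition}

\begin{proof}
Take $X=(1+\mathbf i)^{-1}D$, so that $|X|=600=2\cdot2\cdot150$. Map $\varphi\mapsto-40$. Take $k=2$, so that $K$ is the group of nonzero squares. If $\tau=\lambda+\lambda^{-1}\in F$, then $\tau\pm2=(\lambda\pm1)^2/\lambda$ is a square or zero. As $2$ is a nonsquare modulo $149$, neither $2\tau+4$ nor $2\tau-4$ is then a nonzero square.

By \eqref{inner}, $4\langle x,x'\rangle\in E$ for $x,x'\in X$ with $x\ne\pm x'$. The first row below lists the images $s$ of the elements of $E$, up to sign. The second row gives one of $s+4$ and $s-4$.
\[
\begin{array}{ccccccccccccccc}
0&1&2&3&27&28&38&39&40&41&42&43&67&68&69\\
\hline
4&5&6&-1&31&24&42&35&36&45&46&47&63&64&73
\end{array}
\]
By quadratic reciprocity, $2$, $3$ and $23$ are nonsquares modulo $149$, while $-1$, $5$, $7$, $31$, $47$ and $73$ are squares. So every entry of the second row is a nonzero square. Hence the image of $E$ is disjoint from $2F$, and Lemma \ref{reduce} applies.
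\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Combine Propositions \ref{p41}, \ref{p89} and \ref{p149} with Theorem \ref{main2}(i).
\end{proof}

The same construction with $X=I$ recovers the exact factorisation of $\PSL(2,29)$ into $A_5$ and $29{:}7$. Thus the exceptions $q=29$, $149$ and $89$ come from the $600$-cell, the $120$-cell and their union, respectively.

\end{document}
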